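# Subcubic graphs are (a,b)-edge-choosable whenever a/b ≥ 7/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohar conjectured that every cubic graph is $(7,2)$-edge-choosable. We prove this conjecture. More generally, every simple graph of maximum degree at most 3 is $(a,b)$-edge-choosable whenever $a\ge 7b/2$. This is best possible for every $b$.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges unless called simple. A graph is *subcubic* if its maximum degree is at most 3. It is *$(a,b)$-edge-choosable* if, whenever each edge has a list of $a$ colours, one can choose $b$ colours from each list so that adjacent edges receive disjoint sets.

**Previous results.** The Brooks-type theorem of Tuza and Voigt [11] shows that simple subcubic graphs are $(4b,b)$-edge-choosable. Mohar conjectured that every simple cubic graph is $(7,2)$-edge-choosable (see [2]).

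Cranston and West [2] proved that 3-edge-colourable graphs are $(\lceil 7b/2\rceil,b)$-edge-choosable. Their main theorem proves Mohar's conjecture for cubic graphs that decompose into a matching, even cycles and independent double-stars. They also showed that some cubic graphs have no such decomposition.

Lists of size $3b$ suffice for bipartite subcubic graphs, by Galvin [7], and for bridgeless planar cubic graphs, by Ellingham and Goddyn [5] and the Four Colour Theorem. Haxell and Naserasr proved that the Petersen graph is $(6,2)$-edge-choosable (see [2]). To my knowledge, Mohar's conjecture has remained open, even for bridgeless graphs.

**New results.** A *doubled triangle* is a triangle with one edge replaced by two parallel edges.

**Theorem 1.** *Let $a,b$ be positive integers with $a\ge 7b/2$. Every subcubic graph containing no doubled triangle is $(a,b)$-edge-choosable. In particular, every simple cubic graph is $(7,2)$-edge-choosable.*

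The bound is sharp for every $b$. The graph obtained from $K_4$ by subdividing one edge has seven edges and no matching of size three, so identical lists force $2a\ge7b$. It is a subgraph of a simple cubic graph. The doubled triangle must be excluded because its four edges are pairwise adjacent. Note that $(a,b)$-choosability does not in general imply $(ar,br)$-choosability [3].

For even $b$ we prove a stronger, algebraic statement. Fix an integer $r\ge1$. Give each edge $e$ of a graph $G$ variables $x_{e,1},\dots,x_{e,2r}$. Let $\Delta_v$ be the Vandermonde determinant in the variables of all edges at $v$, and put
$$F_G=\prod_{v\in V(G)}\Delta_v .$$
Call $f:E(G)\to\mathbb Z$ *admissible* if $F_G$ has a monomial with nonzero coefficient in which every $x_{e,j}$ has exponent less than $f(e)$. For $D\subseteq E(G)$, let
$$f_D(e)=\begin{cases}7r&e\in D,\\ 6r&e\notin D.\end{cases}$$

**Theorem 2.** *Every subcubic graph containing no doubled triangle has an edge set $D$, with at most two edges at each vertex, such that $f_D$ is admissible.*

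Alon's Combinatorial Nullstellensatz [1] says that if $\prod x_i^{d_i}$ is a monomial of maximum total degree in a complex polynomial $F$, and $|S_i|>d_i$ for all $i$, then $F$ is nonzero somewhere on $\prod S_i$. Since $F_G$ is homogeneous, Theorem 2 implies Theorem 1 for $b=2r$, and lists of size $6r$ suffice outside $D$. It also shows that replacing every edge by $2r$ parallel edges gives a graph of list chromatic index at most $7r$.

**Method.** Split a bridgeless cubic graph into a perfect matching and a 2-factor. We construct a linear combination of suitable coefficients of $F_G$ that depends on one vector in $\mathbb C^5$ for each matching edge. It factors as a product of traces, one for each cycle of the 2-factor. We show that each trace is a nonzero polynomial in these vectors, so their product is nonzero too. Bridges are handled in Section 5 and odd $b$ in Section 6.

Expanding one Vandermonde determinant at each vertex follows [5]. Goddyn and Spencer [8] used sums of several coefficients, and a rooted tree of bridges, for planar cubic graphs. Section 6 builds on the idea of saving a colour from [2].

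## 2. Admissible functions

For a set $A$ of $k$ nonnegative integers, listed increasingly, let $a_A=\det(x_j^{\alpha})_{\alpha\in A,\,1\le j\le k}$. If a linear functional $\ell$ on $\mathbb C[x]$ is applied in each of the $k$ variables, expanding both determinants gives
$$\ell^{\otimes k}(a_Aa_{A'})=k!\,\det\big(\ell(x^{\alpha+\alpha'})\big)_{\alpha\in A,\ \alpha'\in A'}. \tag{1}$$

Increasing an admissible function keeps it admissible. We need three more facts.

**Lemma 3.**

(a) *The restriction of an admissible function to a subgraph is admissible.*

(b) *On a graph consisting of $k$ parallel edges, the constant $2rk$ is admissible.*

(c) *Let $G$ be the edge-disjoint union of $G_1$ and $G_2$, and let $f_i$ be admissible for $G_i$. Then the function equal to $f_1$ on $G_1$, and to $f_2(st)+2r(d_{G_1}(s)+d_{G_1}(t))$ on each edge $st$ of $G_2$, is admissible for $G$.*

*Proof.* (a) The polynomial of a subgraph divides $F_G$.

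(b) Here $F_G$ is, up to sign, the square of a Vandermonde determinant in $N=2rk$ variables. By (1), the coefficient of $(x_1\cdots x_N)^{N-1}$ is $\pm N!$.

(c) The part of $F_G$ of highest total degree in the variables of $G_2$ is
$$\pm F_{G_1}F_{G_2}\prod_{e=st\in E(G_2)}\ \prod_{j=1}^{2r} x_{e,j}^{\,2r(d_{G_1}(s)+d_{G_1}(t))}.$$
The polynomials $F_{G_1}$ and $F_{G_2}$ have disjoint sets of variables. ∎

## 3. The trace of a cyclic word

### 3.1 Definitions

Let $U$ and $R$ be complex vector spaces of dimensions $5$ and $r$, with nondegenerate symmetric bilinear forms. All forms below are bilinear, not Hermitian. A vector $\theta$ is *isotropic* if $\langle\theta,\theta\rangle=0$.

Fix orthonormal bases $\varepsilon_0,\dots,\varepsilon_4$ of $U$ and $\rho_1,\dots,\rho_r$ of $R$. The space $W=U\otimes R$ has the orthonormal basis $\varepsilon_{c,j}=\varepsilon_c\otimes\rho_j$. Its exterior powers carry the Gram determinant forms, for which the wedges $\varepsilon_A$ of basis vectors are orthonormal. Let $[\,\cdot\,]:\bigwedge^{5r}W\to\mathbb C$ be the linear map taking the value 1 on $\bigwedge_{j}(\varepsilon_{0,j}\wedge\dots\wedge\varepsilon_{4,j})$.

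For $\theta\in U$, put $\Theta(\theta)=(\theta\otimes\rho_1)\wedge\dots\wedge(\theta\otimes\rho_r)$. Define an operator $T(\theta)$ on $\bigwedge^{2r}W$ by
$$\langle T(\theta)\alpha,\beta\rangle=[\Theta(\theta)\wedge\alpha\wedge\beta].$$
It is symmetric because $2r$ is even. For an orthogonal map $\sigma$ of $U$, acting on $W$ as $\sigma\otimes1$, the definition gives
$$T(\sigma\theta)=(\det\sigma)^r\,\sigma T(\theta)\sigma^{-1}. \tag{2}$$
By Witt's theorem, the orthogonal group is transitive on unit vectors, and also on nonzero isotropic vectors.

Write $T_c=T(\varepsilon_c)$. Let $K$ be the span of the $\varepsilon_A$ with $|A|=2r$ and $A\subseteq\{1,2,3,4\}\times\{1,\dots,r\}$. Let $\Pi$ be the orthogonal projection onto $K$. The operator $T_0$ kills $K^\perp$. It sends each basis vector $\varepsilon_A$ of $K$ to $\pm\varepsilon_{A'}$, where $A'$ is the complement of $A$ in $\{1,2,3,4\}\times\{1,\dots,r\}$. Since $T_0$ is symmetric,
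$$T_0^2=\Pi,\qquad T_0=\Pi T_0\Pi. \tag{3}$$

Let $\mathbf g=g_1\cdots g_n$ be a cyclic word in which every letter occurs at most twice. A letter is *single* if it occurs once. Give each letter $g$ a vector variable $\theta_g\in U$, and define
$$P_{\mathbf g}=\operatorname{tr}\big(T(\theta_{g_1})\cdots T(\theta_{g_n})\big).$$

**Proposition 4.** *Let $z$ be a letter, which need not occur in $\mathbf g$. Suppose that either*

- *$n\ge2$ is even and $\mathbf g\ne zz$, or*
- *$n$ is odd and $\mathbf g$ has at least five single letters.*

*If $\theta_z$ is fixed to be any nonzero isotropic vector, then $P_{\mathbf g}$ is a nonzero polynomial in the remaining variables.*

By (2), Witt's theorem and $T(0)=0$, it suffices to find one assignment with $\theta_z$ isotropic and $P_{\mathbf g}\neq0$. The rest of this section does so.

### 3.2 Even length

Take $\theta_z=\varepsilon_0+\mathrm i\varepsilon_1$, where $\mathrm i^2=-1$, and take $\theta_g=\varepsilon_0$ for $g\ne z$. If $\alpha,\beta\in K$, then $\varepsilon_{1,j}\wedge\alpha\wedge\beta=0$ for every $j$. Hence $\Pi T(\theta_z)\Pi=T_0$.

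If $\mathbf g$ has no two consecutive occurrences of $z$, then (3) gives
$$P_{\mathbf g}=\operatorname{tr}T_0^n=\binom{4r}{2r}\neq0.$$

Otherwise $n\ge4$, and
$$P_{\mathbf g}=\operatorname{tr}\big(\Pi\, T(\theta_z)^2\big)=\sum_{\varepsilon_A\in K}\ \sum_{|B|=2r}[\Theta(\theta_z)\wedge\varepsilon_A\wedge\varepsilon_B]^2 .$$
The inner sum is the sum of the squares of the coordinates of $\Theta(\theta_z)\wedge\varepsilon_A$. It equals $\prod_{j:(1,j)\notin A}(1+\mathrm i^2)$, which is 1 if $A$ contains every $(1,j)$ and is 0 otherwise. So $P_{\mathbf g}=\binom{3r}{r}\ne0$.

### 3.3 Odd length: reduction to r = 1

There is an orthogonal decomposition
$$\bigwedge\nolimits^{2r}W=\bigoplus_{d_1+\dots+d_r=2r}\ \bigotimes_{j=1}^r\bigwedge\nolimits^{d_j}(U\otimes\rho_j).$$
The operator $T(\theta)$ maps the summand $(d_j)$ into the summand $(4-d_j)$, and kills it if some $d_j=5$. So only the summand $(2,\dots,2)$ contributes to the trace of a product of an odd number of these operators.

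Since 2-vectors commute under $\wedge$, on that summand $T(\theta)$ is the $r$-th tensor power of the corresponding operator for $r=1$. Hence $P_{\mathbf g}$ is the $r$-th power of the corresponding polynomial for $r=1$.

**For the rest of Section 3 we assume $r=1$.** For a 2-subset $A$ of $\{0,\dots,4\}$, we have $T_c\varepsilon_A=0$ if $c\in A$. Otherwise $T_c\varepsilon_A=\pm\varepsilon_{A'}$, where $A'$ is the complement of $A\cup\{c\}$. This has two consequences.

First, $T_c^2$ is the projection onto the span of the $\varepsilon_A$ with $c\notin A$. Therefore
$$\sum_{c=1}^4T_0T_c^2T_0=2\,T_0T_0^2T_0. \tag{4}$$

Second, for $c\ne0$ the operator $T_c$ maps $K$ into $K^\perp$ and $K^\perp$ into $K$. In particular $T_0T_cT_0=0$. Together with $T_0^3=T_0$, this proves the identity
$$T(\theta)T(\zeta)T(\theta)=\langle\theta,\zeta\rangle\, T(\theta) \tag{5}$$
for $\theta=\varepsilon_0$. By (2), homogeneity and continuity, it holds for all $\theta$. (It is the classical Duffin–Kemmer–Petiau relation.)

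### 3.4 Odd length: a nonzero coefficient

A *step* of $\mathbf g$ is a pair of cyclically consecutive positions $(i,i+1)$. Let $\Omega_{gh}$ be the number of steps reading $gh$ minus the number reading $hg$. The matrix $\Omega$ is skew-symmetric. Its $4\times4$ Pfaffians are
$$\operatorname{pf}(g,h,c,d)=\Omega_{gh}\Omega_{cd}-\Omega_{gc}\Omega_{hd}+\Omega_{gd}\Omega_{hc}.$$
This expression vanishes if two arguments coincide.

**Lemma 5.** *Let $n$ be odd, and let $h_1,\dots,h_4$ be distinct letters of $\mathbf g$. Put $\theta_{h_c}=\varepsilon_0+t_c\varepsilon_c$ for $1\le c\le4$, and $\theta_g=\varepsilon_0$ for every other letter. Then the coefficient of $t_1t_2t_3t_4$ in $P_{\mathbf g}$ is $\pm\operatorname{pf}(h_1,h_2,h_3,h_4)$.*

*Proof.* We first show that $\kappa=\operatorname{tr}(T_0T_1T_2T_3T_4)$ is $\pm1$. A nonzero term of this trace corresponds to 2-sets $A_i$, for $i\in\mathbb Z_5$, such that $A_{i-1},\{i\},A_i$ partition $\mathbb Z_5$ for each $i$. Each $c$ is absent from $A_{c-1}$ and $A_c$, and its membership alternates elsewhere. So there is exactly one such sequence, namely $A_i=\{i-1,i+2\}$, and $\kappa=\pm1$. By (2),
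$$\operatorname{tr}(T_0T_{c_1}T_{c_2}T_{c_3}T_{c_4})=\kappa\operatorname{sgn}(c_1c_2c_3c_4) \tag{6}$$
for every permutation $c_1c_2c_3c_4$ of $1234$.

The required coefficient is a sum over the ways to select one occurrence of each $h_c$. Each term is the trace of the product with $T_c$ at the selected occurrence of $h_c$ and $T_0$ at the other $n-4\ge1$ positions.

If a maximal run of selected positions has odd length, the term vanishes, because the product along that run maps $K$ into $K^\perp$. Otherwise the four positions split, uniquely, into two steps. The term is then
$$\operatorname{tr}\big(T_0^{\,p}\,T_{c_1}T_{c_2}\,T_0^{\,q}\,T_{c_3}T_{c_4}\big),\qquad p,q\ge0,\quad p+q=n-4.$$
Interchanging the two steps does not change $\operatorname{sgn}(c_1c_2c_3c_4)$, so we may assume that $p$ is odd and $q$ is even. Then $T_0^p=T_0$, and $T_0^q$ is the identity or $\Pi$. As $\Pi$ commutes with $T_{c_1}T_{c_2}$, the term equals (6).

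Summing over all unordered pairs of steps that together use the four letters gives $\kappa\operatorname{pf}(h_1,h_2,h_3,h_4)$. ∎

**Lemma 6.** *If $\mathbf g$ has at least five single letters, then some $4\times4$ Pfaffian of $\Omega$ is nonzero.*

*Proof.* We use induction on the length. Suppose a single letter $p$ occurs in a subword $xpx$. Replace this subword by $x$. This only deletes the zero row and column of $p$ from $\Omega$. It also makes $x$ single, so the number of single letters is unchanged and induction applies.

We may therefore assume that every single letter $q$ has two different neighbouring letters. These are exactly the letters $c$ with $\Omega_{qc}\ne0$.

Fix a single letter $p$ with neighbours $x,y$, and suppose that all the Pfaffians vanish. For $c,d\notin\{x,y\}$ we have
$$0=\operatorname{pf}(p,y,c,d)=\Omega_{py}\Omega_{cd},$$
so $\Omega_{cd}=0$. Hence every single letter outside $\{x,y\}$ has neighbours $x$ and $y$. There are at most four such letters, and at most two if $x$ or $y$ is single. Either way there are at most four single letters in total, a contradiction. ∎

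Lemmas 5 and 6 give:

(∗) *If $\mathbf g$ has odd length and at least five single letters, then $P_{\mathbf g}$ is not the zero polynomial.*

### 3.5 Odd length: making one vector isotropic

Let $\mathbf g$ be as in (∗). Suppose, for a contradiction, that $P=P_{\mathbf g}$ vanishes whenever $\theta_z$ is isotropic. The polynomial $\langle\theta_z,\theta_z\rangle$ is irreducible, so it divides $P$. Thus $z$ occurs twice and
$$P=\langle\theta_z,\theta_z\rangle P', \tag{7}$$
where $P'$ does not depend on $\theta_z$.

By (7) and Lemma 5, every Pfaffian having $z$ as an argument vanishes. If $\Omega_{zy}\neq0$ for some $y$, it follows that
$$\Omega_{cd}=(\Omega_{zc}\Omega_{yd}-\Omega_{zd}\Omega_{yc})/\Omega_{zy}\quad\text{for all }c,d.$$
Then $\Omega$ has rank at most 2, contrary to Lemma 6. So row $z$ of $\Omega$ is zero. That is, the letters preceding $z$ and the letters following $z$ form the same multiset. This leaves three cases, in which $x,y,z$ denote distinct letters.

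*Case 1: $\mathbf g$ contains $xzx$.* By (5), $P$ is $\langle\theta_x,\theta_z\rangle$ times a polynomial linear in $\theta_z$. Since $P\ne0$, this contradicts (7).

*Case 2: $\mathbf g$ contains $xzy$ and $yzx$.* Identify $y$ with $x$, and then twice replace $xzx$ by $x$. Call the resulting word $\mathbf g'$. It has odd length.

As $n\neq4$, the letters $x,y$ together occur three or four times in $\mathbf g$. If three, exactly one of them is single in $\mathbf g$, and $x$ is single in $\mathbf g'$. If four, neither is single in $\mathbf g$, and $x$ occurs twice in $\mathbf g'$. So (∗) applies to $\mathbf g'$. By (5),
$$P|_{\theta_y=\theta_x}=\langle\theta_x,\theta_z\rangle^2P_{\mathbf g'}.$$
This is not divisible by $\langle\theta_z,\theta_z\rangle$, contradicting (7).

*Case 3: $\mathbf g$ contains $xzzx$.* Put $\theta_x=\varepsilon_0$. By (7), $P$ takes the value $P'$ at each of $\theta_z=\varepsilon_0,\dots,\varepsilon_4$. Then (4) gives $4P'=2P'$. So $P$ vanishes whenever $\theta_x=\varepsilon_0$. By (2), homogeneity and continuity, $P$ vanishes identically, contradicting (∗).

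This completes the proof of Proposition 4. ∎

## 4. Bridgeless cubic graphs

An edge *leaves* a cycle if it has exactly one end on that cycle. The next lemma is a standard consequence of Edmonds' theorem; compare [9].

**Lemma 7.** *Every edge of a bridgeless cubic graph $H$ lies in a perfect matching $M$ such that at least five edges leave each odd cycle of $H-M$.*

*Proof.* Let $\delta(S)$ be the set of edges with exactly one end in $S$. Edmonds [4] proved that a nonnegative edge weighting is a convex combination of perfect matchings if it has total weight 1 at each vertex and weight at least 1 on $\delta(S)$ for every odd $S$.

For odd $S$, the number $|\delta(S)|$ is odd and is not 1. So the constant weighting $1/3$ is such a combination. A matching with positive coefficient meets each of these cuts at least once. By averaging, it meets each of them that has size 3 exactly once. Choose such a matching $M$ containing the given edge. If $C$ is an odd cycle of $H-M$, then $\delta(V(C))\subseteq M$, so this cut has size at least 5. ∎

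**Proposition 8.** *Let $H$ be a connected bridgeless cubic graph with more than two vertices, and let $z=uv$ be an edge. Let $M\ni z$ be as in Lemma 7, and let $D=E(H)\setminus M$. Write $m(e)$ for the number of ends of $e$ in $\{u,v\}$. Then $f_D-2rm$ is admissible for $H-z$.*

*Proof.* For $e\in D$, let $\ell_e$ be the functional on $\mathbb C[x]$ that extracts the coefficient of $x^{7r-1}$. For $g\in M$, take parameters $\theta_g=(\theta_{g,1},\dots,\theta_{g,5})$ and define
$$\ell_g\big(x^{(k+1)r-1}\big)=\theta_{g,k}\qquad(1\le k\le5),$$
with $\ell_g$ zero on all other powers of $x$. Fix $\theta_z=(1,0,0,0,0)$. Let $\Phi$ be the functional that applies $\ell_e$ to every variable of $e$, for every edge $e$. We show that $\Phi(F_H)\ne0$ for suitable parameters.

*The space $W$.* Let $W$ have basis $\omega_r,\dots,\omega_{6r-1}$, with $\langle\omega_s,\omega_t\rangle=1$ if $s+t=7r-1$ and 0 otherwise. Write
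$$\omega_{kr+j}=\xi_k\otimes\eta_j\qquad(1\le k\le5,\ 0\le j<r).$$
Then $W=U\otimes R$ as a bilinear space, where $\langle\xi_k,\xi_l\rangle=1$ if $k+l=6$, $\langle\eta_i,\eta_j\rangle=1$ if $i+j=r-1$, and all other products of basis vectors are 0. Identify $\theta_g$ with $\sum_k\theta_{g,k}\xi_k\in U$. The vector $\theta_z=\xi_1$ is isotropic.

In this proof we normalise $[\omega_r\wedge\dots\wedge\omega_{6r-1}]=1$ and $\Theta(\theta)=\bigwedge_{i=0}^{r-1}(\theta\otimes\eta_{r-1-i})$. Compared with Section 3, this multiplies every $T(\theta)$ by one fixed nonzero constant, so Proposition 4 still applies. We write $\omega_A$ for the wedge of the $\omega_t$, $t\in A$, in increasing order.

*Vertices.* Orient each cycle of $D$. At a vertex $s$ with matching edge $g$, incoming edge $e$ and outgoing edge $e'$, Laplace expansion gives
$$\Delta_s=\sum\operatorname{sgn}(Y,A,B)\,a_Y(x_g)\,a_A(x_e)\,a_B(x_{e'}).$$
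The sum is over ordered partitions of $\{0,\dots,6r-1\}$ into three sets of size $2r$. The order of the three edges does not affect the sign, since $2r$ is even. We multiply these expansions and apply (1) to each edge.

*Edges of $D$.* An edge of $D$ with sets $B$ and $A$ at its two ends contributes zero unless $A=\{7r-1-t:t\in B\}$. This forces $A,B\subseteq\{r,\dots,6r-1\}$. For sets in this range, the contribution is $(2r)!\,\langle\omega_B,\omega_A\rangle$.

We may therefore restrict the sum at every vertex to $Y=I\cup S$, where $I=\{0,\dots,r-1\}$ and $S$ is an $r$-subset of $\{r,\dots,6r-1\}$. The sign at that vertex is then $[\omega_S\wedge\omega_A\wedge\omega_B]$.

*Edges of $M$.* Suppose $g\in M$ has sets $I\cup S$ and $I\cup S'$ at its ends. In the determinant in (1), the $I\times I$ block is zero, because $\ell_g$ vanishes in degrees at most $2r-2$. So $g$ contributes
$$(2r)!\,(-1)^r\,d_g(S)\,d_g(S'),\qquad\text{where } d_g(S)=\det\big(\ell_g(x^{i+t})\big)_{i\in I,\ t\in S}.$$
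This is a product of one factor for each end of $g$, so the sum over $S$ can be carried out separately at each vertex. It gives
$$\sum_Sd_g(S)\,\omega_S=\bigwedge_{i=0}^{r-1}\Big(\sum_{t=r}^{6r-1}\ell_g(x^{i+t})\,\omega_t\Big)=\bigwedge_{i=0}^{r-1}(\theta_g\otimes\eta_{r-1-i})=\Theta(\theta_g).$$

*The product of traces.* Up to a nonzero constant, $\Phi(F_H)$ is now a product of one factor for each cycle $C$ of $D$. Let $\mathbf g(C)=g_1\cdots g_n$ list the matching edges at the successive vertices of $C$. The factor of $C$ is
$$\sum_{A_1,B_1,\dots,A_n,B_n}\ \prod_{i\in\mathbb Z_n}[\Theta(\theta_{g_i})\wedge\omega_{A_i}\wedge\omega_{B_i}]\ \langle\omega_{B_i},\omega_{A_{i+1}}\rangle .$$
The Gram matrix $\Gamma=(\langle\omega_A,\omega_B\rangle)$ is a symmetric signed permutation matrix, so $\Gamma^{-1}=\Gamma$. Thus the matrix of $T(\theta)$ in the basis $(\omega_A)$ is $\Gamma$ times the matrix $([\Theta(\theta)\wedge\omega_A\wedge\omega_B])$. Hence the factor of $C$ equals $P_{\mathbf g(C)}$.

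Each letter occurs at most twice in $\mathbf g(C)$, and the single letters are the edges leaving $C$. Also $\mathbf g(C)\ne zz$, since $H$ is connected and has more than two vertices. By Lemma 7 and Proposition 4, every factor is a nonzero polynomial in the vectors $\theta_g$ with $g\ne z$. So $\Phi(F_H)\neq0$ for some choice of these vectors.

*Conclusion.* It follows that $F_H$ has a monomial $\mu$ with nonzero coefficient whose exponents are $7r-1$ on the variables of $D$, at most $6r-1$ on those of $M$, and exactly $2r-1$ on those of $z$.

Let $\Delta(x_z)$ be the Vandermonde determinant in the variables of $z$. The part of $F_H$ of lowest total degree in these variables is
$$\pm\Delta(x_z)^2\,F_{H-z}\prod_{e\ne z}\prod_{j=1}^{2r}x_{e,j}^{\,2rm(e)}.$$
This lowest degree is $2r(2r-1)$, which is also the degree of $\mu$ in the variables of $z$. So $\mu$ occurs in the displayed polynomial. Hence $F_{H-z}$ has a monomial in which each $x_{e,j}$ has exponent less than $f_D(e)-2rm(e)$. ∎

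## 5. Bridges: proof of Theorem 2

We may assume that $G$ is connected. The *pieces* of $G$ are the components left after deleting all bridges. The bridges join the pieces in a tree, which we root arbitrarily.

Let $B$ be a piece with at least one edge. All degrees in $B$ are 2 or 3. If $B$ is not the root, let $w$ be the end in $B$ of its parent bridge; this vertex has degree 2 in $B$. If $B$ is the root, let $w$ be any vertex of degree 2 in $B$, if there is one. Let $\mathbf 1_w$ be the indicator function of the edges at $w$, or zero if $w$ is undefined.

We find $D_B\subseteq E(B)$, with at most two edges at each vertex, such that
$$f_{D_B}-2r\mathbf 1_w\ \text{ is admissible for } B. \tag{8}$$

**Type I: $B$ is cubic.** Then $B=G$. If $B$ consists of three parallel edges, take $D_B=\emptyset$ and use Lemma 3(b). Otherwise apply Proposition 8 to $H=B$ and any edge $z$, and let $D_B$ be the 2-factor. Lemma 3(b,c), with $G_1$ the edge $z$, gives (8).

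**Type II: $w$ is the only vertex of degree 2 in $B$.** Let $wu,wv$ be the edges of $B$ at $w$. We have $u\ne v$, since otherwise the third edge at $u$ would be a bridge of $B$. Form $H$ from $B-w$ by adding a new edge $z=uv$. This graph is connected, bridgeless and cubic. It has more than two vertices, since $B$ is not a doubled triangle. Let $D_B$ be the 2-factor in Proposition 8.

By Lemma 3(b,c), the values $2r,4r$ are admissible on the path $uwv$, and both are at most $6r-2r$. Lemma 3(c), with $G_1$ this path and $G_2=H-z$, gives (8).

**Type III: $B$ has at least two vertices of degree 2.** Form $H$ from $B$ and a disjoint copy $B'$ by joining each vertex $s$ of degree 2 to its copy $s'$. Then $H$ is connected, bridgeless and cubic, and has at least four vertices. Apply Proposition 8 with $z=ww'$, and let $D_B$ consist of the edges of the 2-factor that lie in $B$. Lemma 3(a) gives (8).

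Now let $D=\bigcup_BD_B$. The pieces are vertex-disjoint, so $D$ has at most two edges at each vertex. Build $G$ from the root piece by repeatedly adding a bridge and then the piece at its other end. Apply Lemma 3(c) at each addition.

When a bridge is added, it meets at most two earlier edges, so it needs the value at most $2r+4r=6r$. When a piece is added, it meets only one earlier edge, at $w$, so (8) gives the values $f_{D_B}$ on it. Hence $f_D$ is admissible for $G$. ∎

## 6. Odd b: proof of Theorem 1

Theorem 2 settles even $b$. For odd $b$, we first give each edge one colour in such a way that the edges of $D$ lose few colours from their lists.

Consider a proper edge-colouring with one colour per edge, chosen from lists $L$. The *loss* of $e$ is the number of colours of $L(e)$ used on $e$ or on edges adjacent to $e$. In a subcubic graph every loss is at most 5.

**Lemma 9.** *Let the edges of a cycle have lists of the same size $k\ge2$. Unless the cycle is odd and all lists are equal, it has a proper colouring from the lists in which every loss is at most 2.*

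*Proof.* If all lists are equal, alternate two colours. Otherwise divide the cycle into maximal runs $I_1,\dots,I_m$ of edges with equal lists, indexed cyclically. Let $L_j$ be the list on $I_j$. Choose $p_j\in L_j\setminus L_{j-1}$, and put $L'_j=L_j\setminus\{p_j\}$.

We will choose $q_j\in L_j'$ and colour $I_j$ with $p_j,q_j,p_j,\dots$. Let $\lambda_j$ be the last colour on $I_j$. The colouring is proper, since $p_j\notin L_{j-1}$. It suffices to arrange that
$$q_j=\lambda_{j-1}\quad\text{or}\quad\lambda_{j-1}\notin L'_j\qquad\text{for every }j. \tag{9}$$
Indeed, $p_{j+1}\notin L_j$, so under (9) the only colours of $L_j$ that can appear on or next to $I_j$ are $p_j$ and $q_j$.

Suppose some run has odd length, say $I_m$. Then $\lambda_m=p_m$ is already determined, and we choose $q_1,\dots,q_m$ in order to satisfy (9).

Suppose all runs have even length, so that $\lambda_j=q_j$. If all the $L_j'$ are equal, take all the $q_j$ equal. Otherwise we may assume $L'_m\ne L_1'$. Choose $q_m\in L'_m\setminus L'_1$. For $j=m,\dots,2$, put $q_{j-1}=q_j$ if $q_j\in L'_{j-1}$. If $q_j\notin L'_{j-1}$, choose $q_{j-1}\in L'_{j-1}\setminus L'_j$; this is possible because the two sets differ and have equal size. Then (9) holds. ∎

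**Lemma 10.** *Let $H$ be subcubic, with lists of size $a\ge5$. Let $D$ be the edge set of a family of vertex-disjoint cycles, such that at least two edges leave each odd cycle of the family. Then $H$ has a proper colouring from the lists in which every edge of $D$ has loss at most 4. The colour of one edge $z\notin D$ may be prescribed from its list.*

*Proof.* We first colour the edges outside $D$. For $e\in D$, let $L'(e)$ be what remains of $L(e)$ after deleting the colours on adjacent edges outside $D$. Thus $|L'(e)|\ge a-2$. Call an odd cycle of $D$ *bad* if all its lists $L'(e)$ are one and the same set of size $a-2$. We will avoid bad cycles.

Colour $z$ first, then the chords of the cycles of $D$, and then the other edges outside $D$. Let $C$ be an odd cycle of $D$, and let $g$ be the last edge in this order that meets $C$. Then $g\ne z$, and $g$ meets $C$ in just one vertex $s$.

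At most one colour for $g$ makes $C$ bad. To see this, note that the common set would have to be $N=L'(e_1)$, where $e_1$ is an edge of $C$ not incident with $s$. This set is already determined. The current list of an edge of $C$ at $s$ has at least $a-1$ colours, so the colour of $g$ would have to be its unique colour outside $N$.

Hence, when an edge other than $z$ is coloured, each of its ends excludes at most two colours. An end on a cycle of $D$ excludes at most one bad colour. Any other end excludes the colours of at most two adjacent edges. Since $a\ge5$, we obtain a proper colouring outside $D$ with no bad cycle.

Shrink the lists $L'(e)$ to size exactly $a-2$, so that they are not all equal on any odd cycle of $D$. This is possible because no cycle is bad. Colour each cycle by Lemma 9. For every $e\in D$, at least $a-4$ colours of its shrunken list are used neither on $e$ nor on an adjacent edge. So the loss of $e$ is at most 4. ∎

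*Proof of Theorem 1 for odd $b$.* If $b=1$, the line graph has maximum degree at most 4 and contains no $K_5$. It is therefore 4-choosable by the list version of Brooks' theorem [6, 10].

Let $b=2r+1$ with $r\ge1$. We may assume that $G$ is connected and that all lists have size $a=7r+4$. Let $D$ be the set constructed in Section 5. We claim that $G$ has a proper colouring, with one colour per edge, in which every edge of $D$ has loss at most 4.

Process the pieces from the root outwards, colouring each piece together with its incident bridges. When a piece $B$ is reached, the only one of these edges already coloured is its parent bridge, if it has one.

- If $B$ is a single vertex, colour its remaining bridges greedily.
- If $B$ has type I or II, apply Lemma 10 to $B$ together with its incident bridge, if any, using the cycles of $D_B$. Lemma 7 supplies the required leaving edges.
- If $B$ has type III, apply Lemma 10 to the graph $H$ and its 2-factor from Section 5. Identify each bridge of $G$ at a vertex $s\in V(B)$ with the edge $ss'$. Give arbitrary lists of size $a$ to the other new edges. The parent bridge corresponds to $z=ww'$, which is outside the 2-factor, so its colour can be prescribed. Keep the resulting colours on $B$ and its bridges.

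Every edge of $G$ at a vertex of $B$ is represented in the step for $B$. So the colouring of $G$ is proper, and every edge of $D$ has loss at most 4. This proves the claim.

Delete from each list the colours used on that edge or on adjacent edges. Edges of $D$ keep at least $7r$ colours. All other edges keep at least $7r-1\ge6r$ colours. Since $f_D$ is admissible, we can choose $2r$ further colours for every edge, with disjoint sets on adjacent edges. Together with the first colours, these give the required sets of size $2r+1$. ∎
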